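# Stochastic Euler Equations with Pseudo-differential Noise: A Short Proof by Projecting the Itô Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karlsen, Tang and Wang proved existence, uniqueness and a blow-up criterion for classical solutions of the compressible and incompressible Euler equations with Stratonovich, Itô and Marcus noise, where the Stratonovich and Marcus amplitudes are pseudo-differential operators. We give a short, self-contained proof. The equation is written in Itô form with the exact Marcus flow and only then projected onto low frequencies. One comparison estimate yields convergence, uniqueness and continuous dependence. The proof needs no more regularity than theirs, and two derivatives less for first-order noise. It also recovers their long-time theorem for the damped incompressible equations, without a compactness argument.

**2020 AMS subject classification:** 60H15, 35Q31, 35S10.

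**Keywords:** Euler equations; Pseudo-differential noise; Marcus integral; Fourier truncation; Blow-up criterion.

## 1. Introduction: Overview of the Results

Let $\mathbb K^d$ be $\mathbb R^d$ or $\mathbb T^d$, with $d\ge2$. We consider the barotropic system

$$
\begin{cases}
d\rho+\operatorname{div}(\rho u)\,dt=0,\qquad \rho>0,\\
du+\big[(u\cdot\nabla)u+\rho^{-1}\nabla P(\rho)\big]dt=Q_1u\circ dW+Q_2u\diamond dL+h(t,\rho,u)\,d\widetilde W,
\end{cases}\tag{1.1}
$$

and the damped incompressible system

$$
du+\big[\Pi(u\cdot\nabla)u+\Gamma u\big]dt=Q_1u\circ dW+Q_2u\diamond dL+\widetilde h(u)\,d\widetilde W,\qquad \Pi u=u. \tag{1.2}
$$

Here $W,\widetilde W$ are Brownian motions, $L$ is a pure-jump Lévy process, and $\circ$ and $\diamond$ denote Stratonovich and Marcus integration. The constant $\Gamma$ is nonnegative, and $\Pi$ is the Leray projection, onto mean-zero fields in the periodic case. The operators $Q_i$ have order at most $\zeta\ge0$, and we put $\kappa\triangleq\max\{\zeta,1\}$.

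We reprove the following results of Karlsen, Tang and Wang [KTW].

- **Local theory.** Theorems 5.1 and 6.1 below contain [KTW, Theorems 5.1 and 7.1]. If the growth of the Itô coefficient is governed by the $W^{p,\infty}$ norm, we need $s>\frac d2+\kappa+\max\{p,\kappa\}$. This follows from their condition $s>\frac d2+p+\max\{3\zeta,1\}$. For $p=\zeta=1$ the threshold drops from $\frac d2+4$ to $\frac d2+2$.
- **Long-time behavior.** Theorem 6.2 below contains [KTW, Theorem 7.2].

Besides basic stochastic calculus, the proofs use only the classical results listed in Appendix A.

**Outline.** Section 2 explains the method and its origins. Section 3 fixes notation, and Section 4 reduces the noise to one inequality. Section 5 proves the local theory. Section 6 treats (1.2).

## 2. Difficulties, Main Ideas, and Related Work

• ***Approximating the noise.*** The noise loses derivatives, so the equation must be regularized. In [KTW], $Q_i$ is replaced by $J_nQ_iJ_n$, where $J_n$ is a mollifier. This changes the Marcus flow with $n$. One then needs cancellation estimates uniform over families of operators, and second-order comparisons between different regularized flows [KTW, Lemmas 4.1–4.5].

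We keep the exact flow. In Itô form the two linear noises become $\mathcal AX\,dt+\mathcal BX\,d\mathcal M$, where

$$2\langle\mathcal Af,f\rangle_r+\|\mathcal Bf\|_r^2\le C_r\|f\|_r^2 .$$

For $f$ in the range of an orthogonal projection, projecting the coefficients leaves the first term unchanged and can only decrease the second. The inequality therefore passes to the approximations automatically.

• ***Comparing solutions.*** We compare two solutions after projecting both to a common frequency range. The same estimate then applies to approximate and exact solutions. A supermartingale inequality turns drift bounds into bounds in probability, so the martingale terms in the energy identities are never estimated.

• ***Related work.*** The models, the hypotheses and the extension of Makino's change of variables [Mak] come from [KTW], whose proof is the only earlier one we know in this generality. For continuous pseudo-differential noise, the cancellation estimates are due to Tang and Wang [TW] and Tang [Ta]; see [AGMT] for a recent application. From [TW] and [KTW] we retain the cut-off, the conditioning on $\mathcal F_0$, and the classical plan of proving boundedness in a high norm and convergence in a lower one [Maj].

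Leahy and Mikulevičius [LM] solve linear equations with jumps under the displayed inequality, by vanishing viscosity. That Galerkin projection of the Itô form gives an energy inequality is known for transport noise [FGL, Remark 3.2]. Luo and Teng [LT] combine Galerkin approximation with compactness for the 2-D Euler equations with Lévy transport noise. The supermartingale argument follows Krylov's treatment of monotone Itô equations [Kr], and the Lyapunov conditions originate in [RTW]. Our contribution is to combine these devices so that no analysis of regularized Marcus equations is needed.

## 3. Notation and Background

### 3.1 Function Spaces

Let $\mathcal D^r\triangleq(I-\Delta)^{r/2}$. We write $\langle f,g\rangle_r\triangleq\langle\mathcal D^rf,\mathcal D^rg\rangle_{L^2}$ and $\|\cdot\|_r$ for the inner product and norm of $H^r=H^r(\mathbb K^d;\mathbb R^m)$, and $H^\infty\triangleq\bigcap_rH^r$. The inner product extends to a pairing with

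$$|\langle f,g\rangle_r|\le\|f\|_{r-\kappa}\|g\|_{r+\kappa}.$$

Fix $p\ge1$ and set $|f|_p\triangleq\|f\|_{W^{p,\infty}}$. Then $\|f\|_{W^{1,\infty}}\le|f|_p\lesssim\|f\|_r$ for $r>\frac d2+p$.

Let $S_n$ be the Fourier multiplier with symbol $\mathbf 1_{\{|\xi|\le n\}}$, and let $S_\infty\triangleq I$. It is an orthogonal projection in every $H^r$. For finite $n$, all Sobolev norms are equivalent on its range, and

$$\|(I-S_n)f\|_r\le n^{r-r'}\|f\|_{r'},\qquad r\le r'. \tag{3.1}$$

### 3.2 The Noise Process

The filtration $(\mathcal F_t)$ satisfies the usual conditions. Relative to it, $W$ and $\widetilde W$ are Brownian motions and $L$ is a Lévy process, and the three are independent. As in [KTW], the Lévy measure $\nu$ is carried by $[-1,1]$, so $\int l^2\nu(dl)<\infty$. The compensated jump measure is $\widetilde\eta$.

For a separable Hilbert space $H$, we use the same norm symbol on $H$ and on $H\times H\times L^2(\nu;H)$. For predictable $g=(g_1,g_2,g_3)$ with values in the latter space, put

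$$g\,d\mathcal M\triangleq g_1\,dW+g_2\,d\widetilde W+\int g_3(l)\,\widetilde\eta(dl,dt).$$

For a real càdlàg adapted process $\xi$, we write $d\xi\preceq\beta\,dt$ if $\xi(t)-\xi(0)-\int_0^t\beta$ is a local martingale plus a nonincreasing process, both starting at zero. The symbols $k,k_N,k_R$ denote nonnegative deterministic functions in $L^1_{\rm loc}([0,\infty))$, which may change from line to line.

**Lemma 3.1.** *Let $dY=b\,dt+g\,d\mathcal M$ in $H$, with $\|b\|+\|g\|^2$ locally integrable a.s. Put $\xi=\|Y\|^2$. For every concave $V\in C^2([0,\infty))$,*

$$dV(\xi)\preceq\Big\{V'(\xi)\big(2\langle b,Y\rangle+\|g\|^2\big)+2V''(\xi)\langle g_2,Y\rangle^2\Big\}dt .$$

*Proof.* By Itô's formula, $\xi$ has drift $2\langle b,Y\rangle+\|g\|^2$. Its continuous martingale part has quadratic variation $4\int(\langle g_1,Y\rangle^2+\langle g_2,Y\rangle^2)\,dt$. Apply the scalar Itô formula to $V(\xi)$. By concavity, the jump corrections and the term $2V''(\xi)\langle g_1,Y\rangle^2$ are nonpositive. ∎

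**Lemma 3.2.** *If $\xi\ge0$ and $d\xi\preceq k\xi\,dt$, then for $T,\lambda>0$,*

$$\mathbb E[\xi(T)\mid\mathcal F_0]\le e^{\int_0^Tk}\xi(0),\qquad \mathbb P\Big(\sup_{t\le T}\xi(t)\ge\lambda\,\Big|\,\mathcal F_0\Big)\le\lambda^{-1}e^{\int_0^Tk}\xi(0).$$

*Proof.* For each constant $c$, the process $\mathbf 1_{\{\xi(0)\le c\}}e^{-\int_0^tk}\xi(t)$ is a nonnegative local supermartingale, hence a supermartingale. Use this property and the maximal inequality, and let $c\to\infty$. ∎

If the hypothesis holds only up to a stopping time, the lemma applies to the stopped process.

## 4. Cancellation for the Noise Operators

### 4.1 Admissible Operators

**Definition 4.1.** A matrix pseudo-differential operator $Q$ preserving real functions is *admissible* if $Q=\mathcal L+\mathcal G$, where $\mathcal L$ is diagonal of order at most $\zeta$, the operators $\mathcal L+\mathcal L^*$ and $\mathcal G$ have order $0$, the symbols of $\mathcal L$ and $\mathcal G$ commute, and one of the following holds:

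- **(A)** $\mathcal L$ has order at most $1$;
- **(B)** $\mathcal L$ and $\mathcal G$ are Fourier multipliers.

These are the classes $\mathbb A^\alpha$ and $\mathbb B^\beta$ of [KTW]. Throughout, $Q_1$ and $Q_2$ are admissible.

**Lemma 4.1.** *For admissible $Q$, $r\in\mathbb R$ and $f\in H^\infty$,*

$$|\langle Qf,f\rangle_r|+\big|\langle Q^2f,f\rangle_r+\|Qf\|_r^2\big|\le C_r\|f\|_r^2 .$$

*Proof.* Put $\Sigma=Q+Q^*$, $\mathcal T=[\mathcal D^r,Q]$, $v=\mathcal D^rf$ and $w=\mathcal Tf$. We have

$$\mathcal D^rQf=Qv+w,\qquad \mathcal D^rQ^2f=Q^2v+2Qw+[\mathcal T,Q]f,\qquad \Sigma Q+Q^*\Sigma=[\Sigma,Q]+\Sigma^2 .$$

Consequently

$$
\begin{aligned}
\langle Qf,f\rangle_r&=\tfrac12\langle\Sigma v,v\rangle_0+\langle w,v\rangle_0,\\
\langle Q^2f,f\rangle_r+\|Qf\|_r^2&=\tfrac12\langle([\Sigma,Q]+\Sigma^2)v,v\rangle_0+2\langle\Sigma w,v\rangle_0+\|w\|_0^2+\langle[\mathcal T,Q]f,v\rangle_0 .
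\end{aligned}
$$

Since $\Sigma$ has order $0$, it suffices to show that $[\Sigma,Q]$ has order $0$ and that $\mathcal T$ and $[\mathcal T,Q]$ have order $r$. We use (A.1).

Modulo operators of order $0$,

$$[\Sigma,Q]\equiv[\mathcal L+\mathcal L^*,\mathcal L]+[\mathcal G,\mathcal L]+[\mathcal G,\mathcal L]^* .$$

Each term has order $0$ in case (A) and vanishes in case (B).

In case (B), $\mathcal T=0$. In case (A), $\mathcal T=[\mathcal D^r,\mathcal L]+[\mathcal D^r,\mathcal G]$ is a diagonal operator of order $r$ plus an operator of order $r-1$. The commutator of either summand with $\mathcal L$ or with $\mathcal G$ has order $r$. ∎

### 4.2 The Marcus Flow and the Itô Form

**Lemma 4.2.** *For admissible $Q$ and $f\in H^r$, the problem $\partial_lv=Qv$, $v(0)=f$, has a unique solution $e^{lQ}f$ in $C(\mathbb R;H^r)$, and $\|e^{lQ}f\|_r\le e^{C_r|l|}\|f\|_r$.*

*Proof.* For $f\in H^\infty$, put $v_n(l)=\exp(lS_nQS_n)f$. Lemma 4.1 and Gronwall's inequality give $\|v_n(l)\|_r\le e^{C_r|l|}\|f\|_r$ for all $r$. By (3.1), $\partial_lv_n=Qv_n+O(1/n)$ in every $H^r$, locally uniformly in $l$. The same energy estimate, applied to $v_n-v_m$, shows that $v_n$ converges in every $H^r$ to a solution. The general case follows by density. Uniqueness follows from the energy estimate in $H^{r-\kappa}$. ∎

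The Marcus flow of $Q_2$ for a jump of size $l$ is thus $e^{lQ_2}$. By the definitions of the Stratonovich and Marcus integrals,

$$Q_1X\circ dW+Q_2X\diamond dL=\mathcal AX\,dt+\mathcal BX(t-)\,d\mathcal M,$$

where

$$\mathcal Af\triangleq\tfrac12Q_1^2f+\int(e^{lQ_2}f-f-lQ_2f)\,\nu(dl),\qquad \mathcal Bf\triangleq\big(Q_1f,\ 0,\ l\mapsto e^{lQ_2}f-f\big).$$

**Lemma 4.3.** *For $r\in\mathbb R$ and $f\in H^{r+\kappa}$,*

$$\|\mathcal Af\|_{r-\kappa}+\|\mathcal Bf\|_r\le C_r\|f\|_{r+\kappa},\qquad 2\langle\mathcal Af,f\rangle_r+\|\mathcal Bf\|_r^2\le C_r\|f\|_r^2 .$$

*Proof.* For $|l|\le1$, Taylor's formula and Lemma 4.2 give

$$\|e^{lQ_2}f-f\|_r\lesssim|l|\,\|f\|_{r+\kappa},\qquad \|e^{lQ_2}f-f-lQ_2f\|_{r-\kappa}\lesssim l^2\|f\|_{r+\kappa}.$$

This proves the first bound. By density, it suffices to prove the second for $f\in H^\infty$. With $\phi(l)=\|e^{lQ_2}f\|_r^2$, expanding the squares gives

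$$2\langle\mathcal Af,f\rangle_r+\|\mathcal Bf\|_r^2=\big(\langle Q_1^2f,f\rangle_r+\|Q_1f\|_r^2\big)+\int\big(\phi(l)-\phi(0)-l\phi'(0)\big)\nu(dl). \tag{4.1}$$

Here $\phi''(l)=2\langle Q_2^2v,v\rangle_r+2\|Q_2v\|_r^2$ with $v=e^{lQ_2}f$. By Lemmas 4.1 and 4.2, both terms on the right of (4.1) are at most $C\|f\|_r^2$. ∎

## 5. The Stochastic Compressible System

### 5.1 Assumptions and Target Model

**Assumption 5.1.** There are a smooth increasing diffeomorphism $\mathbf r$ of $(0,\infty)$ onto an interval $\mathcal I$, and a function $\Lambda\in C^\infty(\mathbb R)$ vanishing at each finite endpoint of $\mathcal I$, such that

$$\sqrt{P'(\rho)}=\rho\,\mathbf r'(\rho)=\Lambda(\mathbf r(\rho)),\qquad\rho>0 .$$

This covers both parts of [KTW, Theorem 5.1]. In the first, $\mathcal I=\mathbb R$ and $\Lambda$ is constant. In the second, $\mathcal I$ is $(0,\infty)$ or $(-\infty,0)$, and $\Lambda(0)=0$.

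**Assumption 5.2.** With $X=(\mathbf r(\rho),u)$, we have $(0,h(t,\rho,u))=z(t,X)$. For each $\sigma>\frac d2+p$, the map $z:[0,\infty)\times H^\sigma\to H^\sigma$ is measurable and

$$
\begin{aligned}
\|z(t,X)\|_\sigma^2&\le K(t,|X|_p)\,(1+\|X\|_\sigma^2),\\
\|z(t,X)-z(t,Y)\|_\sigma^2&\le K(t,\|X\|_\sigma+\|Y\|_\sigma)\,\|X-Y\|_\sigma^2 .
\end{aligned}\tag{5.1}
$$

The function $K=K_\sigma$ is locally integrable in its first variable and nondecreasing in its second.

As in [KTW], these bounds are used only for $\sigma=s$ and for one lower index $\sigma=\theta$.

Put $\varrho=\mathbf r(\rho)$. For fixed $x$, the density is absolutely continuous in time. By the ordinary chain rule, as long as $\varrho$ takes values in $\mathcal I$, the first equation of (1.1) is equivalent to

$$\partial_t\varrho+u\cdot\nabla\varrho+\Lambda(\varrho)\operatorname{div}u=0, \tag{5.2}$$

and $\rho^{-1}\nabla P(\rho)=\Lambda(\varrho)\nabla\varrho$. We write $Q_i$ also for $\operatorname{diag}(0,Q_i)$, which is admissible. Then (1.1) becomes

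$$dX=\big[\mathcal AX-F(X)\big]dt+\mathcal BX(t-)\,d\mathcal M+z(t,X)\,d\widetilde W,\qquad F(X)\triangleq\Pi\sum_{j=1}^dA_j(X)\partial_jX+\Gamma X, \tag{5.3}$$

with $\Pi=I$, $\Gamma=0$ and $A_j(X)=u_jI+\Lambda(\varrho)(e_0\otimes e_j+e_j\otimes e_0)$.

To cover (1.2) at the same time, we study (5.3) in the following setting. The $A_j$ are smooth functions with values in the symmetric matrices, $\Gamma\ge0$, and $\Pi$ is the identity or the Leray projection. The state spaces are $\mathcal H^r\triangleq\Pi H^r$. The operators $Q_i$ preserve the range of $\Pi$, and $z$ maps $\mathcal H^\sigma$ to itself and satisfies (5.1). By its construction, $e^{lQ_2}$ then preserves $\mathcal H^r$.

**Definition 5.1.** Let $\tau$ be a stopping time. A *solution* on $[0,\tau]$, or on $[0,\tau)$, is a progressively measurable $\mathcal H^s$-valued process that is a.s. bounded in $H^s$ on compact subintervals and satisfies the integrated equation in $H^{s-2\kappa}$. A solution on $[0,\tau^*)$ is *maximal* if, almost surely, $\tau^*>0$ and

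$$\limsup_{t\uparrow\tau^*}\|X(t)\|_s=\infty\quad\text{on }\{\tau^*<\infty\}.$$

It is *classical* if the equation is an identity between continuous functions of $x$. For (1.1), the norms are those of $(\mathbf r(\rho),u)$.

A solution is càdlàg in $H^{s-2\kappa}$, hence by interpolation in every $H^{s'}$ with $s'<s$. If $s>\frac d2+2\kappa$, every solution is classical.

### 5.2 Local-in-time Theory

**Theorem 5.1.** *Let Assumptions 5.1 and 5.2 hold, and let $s>\frac d2+\kappa+\max\{p,\kappa\}$. Suppose that $\rho_0>0$ everywhere and that $(\mathbf r(\rho_0),u_0)$ is an $\mathcal F_0$-measurable $H^s$-valued random variable. Then (1.1) has a unique maximal classical solution $((\rho,u),\tau^*)$. Almost surely, $(\mathbf r(\rho),u)$ is càdlàg on $[0,\tau^*)$ in $H^{s'}$ for all $s'<s$. The lifetime $\tau^*$ does not depend on $s$, and*

$$\limsup_{t\uparrow\tau^*}\|(\mathbf r(\rho),u)(t)\|_{W^{p,\infty}}=\infty\quad\text{a.s. on }\{\tau^*<\infty\}.$$

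**Remark 5.1.** No moments of the data are required. Part (2) of [KTW, Theorem 5.1] also assumes that $\mathbf r(\rho_0)$ is bounded away from zero. No function in $H^s(\mathbb R^d)$ has that property, and we do not need it.

### 5.3 Proof of Theorem 5.1

#### 5.3.1 The Unconstrained Problem

**Proposition 5.1.** *Let $s>\frac d2+p+\kappa$, and let $X_0$ be an $\mathcal F_0$-measurable $\mathcal H^s$-valued random variable. Then (5.3) has a unique maximal solution $(X,\tau^*)$ with $X(0)=X_0$. The lifetime does not depend on $s$, and $\limsup_{t\uparrow\tau^*}|X(t)|_p=\infty$ a.s. on $\{\tau^*<\infty\}$.*

Fix $\theta\in(\frac d2+p,\,s-\kappa)$ and put $\delta\triangleq s-\kappa-\theta>0$. The proof has four steps.

**Step 1: The projected equations.** For $R\in\mathbb N$ let $\chi_R(X)\triangleq1\wedge(R+1-|X|_p)^+$, and let $\chi_\infty\triangleq1$. For $R\le\infty$ define

$$b(X)\triangleq\mathcal AX-\chi_R(X)F(X),\qquad g(t,X)\triangleq\mathcal BX+\big(0,\chi_R(X)z(t,X),0\big).$$

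**Lemma 5.1.** *We have $b(0)=0$ and $\|g(\cdot,0)\|_s^2\in L^1_{\rm loc}$. Moreover, the following hold for each $N\ge1$.*

*(i) If $r\in\{\theta,s\}$ and $X,Y$ lie in the ball of radius $N$ of $\mathcal H^r$, then*

$$\|b(X)-b(Y)\|_{r-2\kappa}\le C_N\|X-Y\|_r,\qquad\|g(t,X)-g(t,Y)\|_{r-\kappa}^2\le k_N(t)\|X-Y\|_r^2 .$$

*(ii) If $X,Y$ lie in the ball of radius $N$ of $\mathcal H^s$, then*

$$2\langle b(X)-b(Y),X-Y\rangle_\theta+\|g(t,X)-g(t,Y)\|_\theta^2\le k_N(t)\|X-Y\|_\theta^2 .$$

*(iii) If $R<\infty$ and $X\in\mathcal H^\infty$, then $2\langle b(X),X\rangle_s+\|g(t,X)\|_s^2\le k_R(t)(1+\|X\|_s^2)$.*

*Proof.* The two summands of $g$ are orthogonal, so Lemma 4.3 accounts for $\mathcal A$ and $\mathcal B$ in every assertion. The function $\chi_R$ is Lipschitz on $H^\theta$ and vanishes when $|X|_p\ge R+1$. Hence (5.1) accounts for $\chi_Rz$. It remains to treat $\chi_RF$.

By (A.2), $F:H^r\to H^{r-1}$ is Lipschitz on balls, which gives (i).

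For $U\in H^{r+1}$, commute $\mathcal D^r$ with $A_j(X)-A_j(0)$ using (A.2). Then integrate by parts, using the symmetry of $A_j$. This gives

$$|\langle A_j(X)\partial_jU,U\rangle_r|\le C(\|X\|_{L^\infty})\big(\|\nabla X\|_{L^\infty}\|U\|_r+\|X\|_r\|\nabla U\|_{L^\infty}\big)\|U\|_r. \tag{5.4}$$

The projection $\Pi$ drops out when paired with an element of its range. Taking $r=s$ and $U=X$ therefore proves (iii).

For (ii), let $U=X-Y$ and write

$$F(X)-F(Y)=\Pi\sum_jA_j(X)\partial_jU+\Pi\sum_j\big(A_j(X)-A_j(Y)\big)\partial_jY+\Gamma U .$$

Apply (5.4) with $r=\theta$ to the first sum. Since $\theta+1\le s$, the other terms have $H^\theta$ norm at most $C_N\|U\|_\theta$. So does $(\chi_R(X)-\chi_R(Y))F(Y)$. ∎

For $n\le\infty$ consider

$$dX=S_nb(X)\,dt+S_ng(t,X(t-))\,d\mathcal M,\qquad X(0)=S_nX_0. \tag{$E_n$}$$

When $n=R=\infty$, this is (5.3). For finite $n$, Lemma 5.1(i) shows that it is an equation in the Hilbert space $S_n\mathcal H^s$ with locally Lipschitz coefficients. By (A.3), it has a solution $X_n$ up to and including each exit time

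$$\tau_n^N\triangleq\inf\{t:\|X_n(t)\|_s>N\}.$$

**Step 2: The comparison estimate.**

**Lemma 5.2.** *Let $n\in\mathbb N$, let $n\le m,m'\le\infty$, and let $\tau\le T$ be a stopping time. Suppose that $X$ and $Y$ solve $(E_m)$ and $(E_{m'})$ on $[0,\tau]$, with data $X_0$ and $Y_0$, and that $\|X\|_s,\|Y\|_s\le N$ on $[0,\tau)$. Then, for $\varepsilon>0$,*

$$\mathbb P\Big(\sup_{t<\tau}\|X(t)-Y(t)\|_\theta>\varepsilon\,\Big|\,\mathcal F_0\Big)\le\frac{C_{N,T}}{\varepsilon^2}\big(\|X_0-Y_0\|_\theta^2+n^{-\delta}\big).$$

*Proof.* Put $U=X-Y$, $\bar b=b(X)-b(Y)$ and $\bar g=g(t,X(t-))-g(t,Y(t-))$. Since $S_nS_m=S_nS_{m'}=S_n$,

$$d(S_nU)=S_n\bar b\,dt+S_n\bar g\,d\mathcal M\qquad\text{in }H^\theta .$$

For almost every $t<\tau$,

$$
\begin{aligned}
2\langle S_n\bar b,S_nU\rangle_\theta+\|S_n\bar g\|_\theta^2
&\le2\langle\bar b,U\rangle_\theta+\|\bar g\|_\theta^2+2\|\bar b\|_{\theta-\kappa}\|(I-S_n)U\|_{\theta+\kappa}\\
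&\le k_N(t)\|U\|_\theta^2+C_Nn^{-\delta}.
\end{aligned}
$$

The last line uses Lemma 5.1(i)–(ii), the inequality $\theta-\kappa<s-2\kappa$, and (3.1).

Set $\xi=\|S_nU\|_\theta^2+4N^2n^{-\delta}$. By (3.1), $\|U\|_\theta^2\le\xi$ on $[0,\tau)$. Lemma 3.1 with $V(x)=x$ therefore gives $d\xi\preceq k_N\xi\,dt$ up to $\tau$. Now apply Lemma 3.2. ∎

In particular, *two solutions of $(E_\infty)$ on $[0,\tau]$ with the same data coincide.* To see this, stop them when either leaves the ball of radius $N$ in $H^s$. Let $n\to\infty$ in the lemma, and then let $N,T\to\infty$. This gives equality on $[0,\tau)$. Equality at $\tau$ follows because the integrands depend only on left limits.

**Step 3: Passage to the limit.**

**Lemma 5.3.** *Let $R\le\infty$, and suppose that*

$$\lim_{N\to\infty}\sup_n\mathbb P(\tau_n^N\le T)=0\qquad\text{for every }T. \tag{5.5}$$

*Then $(E_\infty)$ has a global solution $X$. Along a subsequence, almost surely, $X_n\to X$ in $H^\theta$ locally uniformly in time, and $\|X(t)\|_s\le\liminf_n\|X_n(t)\|_s$ for all $t$.*

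*Proof.* By (5.5), each $X_n$ is global. For $m\ge n$, Lemma 5.2 with $\tau=T\wedge\tau_n^N\wedge\tau_m^N$ gives

$$\mathbb P\Big(\sup_{t<T}\|X_n-X_m\|_\theta>\varepsilon\Big)\le2\sup_j\mathbb P(\tau_j^N\le T)+C_{N,T}\,\varepsilon^{-2}n^{-\delta}.$$

Let $n\to\infty$ and then $N\to\infty$. The sequence is Cauchy in probability, so a subsequence converges as stated to an adapted càdlàg process $X$ in $\mathcal H^\theta$.

The $H^s$ norm is lower semicontinuous on $H^\theta$, which gives the asserted inequality. By Fatou's lemma,

$$\mathbb P\Big(\sup_{t\le T}\|X(t)\|_s>N\Big)\le\liminf_n\mathbb P(\tau_n^N\le T), \tag{5.6}$$

and likewise conditionally on $\mathcal F_0$. Thus $X$ is locally bounded in $H^s$. It is progressively measurable there because $X=\lim_jS_jX$.

Fix $j$ and apply $S_j$ to $(E_n)$ for $n\ge j$. By Lemma 5.1(i) with $r=\theta$, almost surely along the subsequence,

$$\int_0^T\Big(\|S_j(b(X_n)-b(X))\|_\theta+\|S_j(g(t,X_n)-g(t,X))\|_\theta^2\Big)dt\to0 .$$

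Hence all the integrals converge in probability, and $X$ satisfies $(E_\infty)$ after application of $S_j$. The integrals in $(E_\infty)$ exist in $H^{s-2\kappa}$ by Lemma 5.1(i) with $r=s$. Since $j$ is arbitrary, $X$ is a solution. ∎

**Step 4: Removing the cut-off.** Let $R<\infty$. Since $X_n=S_nX_n$,

$$2\langle S_nb(X_n),X_n\rangle_s+\|S_ng(t,X_n)\|_s^2\le2\langle b(X_n),X_n\rangle_s+\|g(t,X_n)\|_s^2. \tag{5.7}$$

By Lemmas 3.1 and 5.1(iii), $\xi=1+\|X_n\|_s^2$ satisfies $d\xi\preceq k_R\xi\,dt$ up to $\tau_n^N$. Lemma 3.2 gives

$$\mathbb P(\tau_n^N\le T)\le\mathbb E\Big[1\wedge\frac{C_{R,T}(1+\|X_0\|_s^2)}{N^2}\Big].$$

So (5.5) holds by dominated convergence, and the cut-off equation has a global solution $X^R$.

Put $\tau_R\triangleq\inf\{t:|X^R(t)|_p>R\}$. Then $X^R$ solves (5.3) on $[0,\tau_R]$. By right continuity, $|X^R(\tau_R)|_p\ge R$ when $\tau_R<\infty$.

For $R<R'$, uniqueness gives $X^R=X^{R'}$ on $[0,\tau_R\wedge\tau_{R'}]$, and hence $\tau_R\le\tau_{R'}$. The processes $X^R$ therefore define a solution $X$ on $[0,\tau^*)$, where $\tau^*\triangleq\lim_R\tau_R$.

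If $\tau_R<\infty$, right continuity gives $\tau_{R'}>\tau_R$ for every $R'>|X^R(\tau_R)|_p$. Thus $\tau^*>0$. On $\{\tau^*<\infty\}$ we have $\tau_R<\tau^*$ and $|X(\tau_R)|_p\ge R$ for all $R$. This proves the blow-up criterion, and with it maximality.

By Step 2, two maximal solutions agree before the smaller of their lifetimes. Neither can blow up while the other is bounded, so the lifetimes are equal. Finally, by the blow-up criterion, a maximal $H^s$ solution is also maximal at every smaller admissible index. By uniqueness, $\tau^*$ does not depend on $s$. This proves Proposition 5.1. ∎

#### 5.3.2 Recovering the Density

Let $X=(\varrho,u)$ be the solution from Proposition 5.1 with $X_0=(\mathbf r(\rho_0),u_0)$. It is classical, since $s>\frac d2+2\kappa$. By the equivalence in Section 5.1, it only remains to show that $\varrho$ takes values in $\mathcal I$.

Fix a sample path and $T<\tau^*$. On $[0,T]$, the velocity is bounded in $W^{1,\infty}$. By (5.2), $\varrho$ is Lipschitz in time with values in $H^{s-1}\subset C_b^1$. Every point of $[0,T]\times\mathbb K^d$ lies on a characteristic $\dot x=u(t,x)$ starting at time zero. Along it, $y(t)=\varrho(t,x(t))$ satisfies

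$$\dot y=-\Lambda(y)\operatorname{div}u(t,x(t))\quad\text{a.e.},\qquad y(0)\in\mathcal I .$$

The right side is locally Lipschitz in $y$, uniformly in $t$, and each finite endpoint of $\mathcal I$ is a constant solution. By uniqueness for ordinary differential equations, $y$ stays in $\mathcal I$. Setting $\rho=\mathbf r^{-1}(\varrho)$ proves Theorem 5.1. ∎

## 6. The Stochastic Incompressible System

### 6.1 Assumptions

Now $\Pi$ is the Leray projection, so $\mathcal H^r=H^r_{\rm div}$.

**Assumption 6.1.** We have $\Pi Q_i=Q_i$ on $\mathcal H^s$, and hence on every $\mathcal H^r$ by density. For $\sigma>\frac d2+p$, the map $\widetilde h:\mathcal H^\sigma\to\mathcal H^\sigma$ satisfies (5.1) with $K$ independent of $t$.

For the long-time results, let $V\in C^2([0,\infty))$ satisfy $V(0)=0$, $V'>0$, $V''\le0$ and $V(\infty)=\infty$. By Lemma 4.3 and the argument for (5.4), there are constants $a_\sigma,c_\sigma$ such that, for $f\in\mathcal H^\infty$,

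$$2\langle\mathcal Af,f\rangle_\sigma+\|\mathcal Bf\|_\sigma^2\le a_\sigma\|f\|_\sigma^2,\qquad|\langle(f\cdot\nabla)f,f\rangle_\sigma|\le c_\sigma\|f\|_{W^{1,\infty}}\|f\|_\sigma^2 .$$

Fix any such constants. With $x=\|f\|_\sigma^2$, define

$$\mathbf D_\sigma(f)\triangleq V'(x)\Big\{\big(a_\sigma+2c_\sigma\|f\|_{W^{1,\infty}}-2\Gamma\big)x+\|\widetilde h(f)\|_\sigma^2\Big\}+2V''(x)\langle\widetilde h(f),f\rangle_\sigma^2 .$$

Conditions on $\mathbf D_\sigma(f)$ below are imposed for all $f\in\mathcal H^\infty$.

### 6.2 Local and Long-Time Results

**Theorem 6.1.** *Let Assumption 6.1 hold, let $s>\frac d2+\kappa+\max\{p,\kappa\}$, and let $u_0\in\mathcal H^s$ be $\mathcal F_0$-measurable. Then (1.2) has a unique maximal classical solution $(u,\tau^*)$. It is càdlàg in $H^{s'}$ for all $s'<s$, its lifetime does not depend on $s$, and $\limsup_{t\uparrow\tau^*}\|u(t)\|_{W^{p,\infty}}=\infty$ a.s. on $\{\tau^*<\infty\}$.*

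*Proof.* Apply Proposition 5.1 with $A_j(u)=u_jI$ and $z=\widetilde h$. ∎

**Theorem 6.2.** *In the setting of Theorem 6.1, let $\theta\in(\frac d2+p,s-\kappa)$.*

**(1)** *Suppose that $\mathbf D_s(f)\le G_1V(\|f\|_s^2)+G_2$ with $G_1,G_2>0$. Then $u$ is global, and*

$$\mathbb E\big[V(\|u(t)\|_s^2)\mid\mathcal F_0\big]\le\big(V(\|u_0\|_s^2)+G_2t\big)e^{G_1t}.$$

*If $\mathcal F_0$-measurable data $u_0^j$ are uniformly bounded in $\mathcal H^s$ and converge a.s. to $u_0$ in $H^\theta$, then their solutions satisfy $\mathbb E[1\wedge\|u^j(t)-u(t)\|_\theta^2\mid\mathcal F_0]\to0$ a.s. for each $t$.*

**(2)** *If $\mathbf D_s\le0$, then $\mathbb E[V(\|u(t)\|_s^2)\mid\mathcal F_0]\le V(\|u_0\|_s^2)$. There is an invariant probability measure on $\mathcal H^s$, for both $\mathbb T^d$ and $\mathbb R^d$.*

**(3)** *Let $|\cdot|_p\le M\|\cdot\|_\theta$, and put $\Phi(f)\triangleq V(|f|_p^2/M^2)$. If the hypothesis of (1) holds and $\mathbf D_\theta\le-G_3\Phi$ with $G_3>0$, then*

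$$\int_0^t\mathbb E\big[\Phi(u(t'))\mid\mathcal F_0\big]dt'\le\frac{V(\|u_0\|_\theta^2)}{G_3}\big(1-e^{-G_3t}\big),$$

*and the Dirac mass at $0$ is the unique invariant probability measure.*

**Remark 6.1.** Assumptions 7.3, 7.4 and 7.5 of [KTW] imply the hypotheses of (1), (2) and (3), respectively. Their constants $\mathsf a_1,\mathsf a_2$ bound the two terms of (4.1) with $J_nQ_iJ_n$ in place of $Q_i$, uniformly in $n$. For fixed smooth $f$, the proof of Lemma 4.2 shows that $\exp(lJ_nQ_2J_n)f\to e^{lQ_2}f$. The integrand is $O(l^2)$ uniformly in $n$, by Taylor's formula. Letting $n\to\infty$, we may take $a_\sigma=\mathsf a_1+\mathsf a_2$. Since $xV'(x)\le V(x)$, their functional $\mathbf V_\sigma$ then satisfies $\mathbf D_\sigma\le\mathbf V_\sigma-2\Gamma xV'(x)$.

### 6.3 Proof of Theorem 6.2

Let $u_n$ solve $(E_n)$ with $R=\infty$. Inequality (5.7) holds at every Sobolev index, and $\langle S_n\widetilde h(u_n),u_n\rangle_\sigma=\langle\widetilde h(u_n),u_n\rangle_\sigma$. Lemma 3.1 therefore gives, up to each $\tau_n^N$,

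$$dV(\|u_n\|_\sigma^2)\preceq\mathbf D_\sigma(u_n)\,dt,\qquad\sigma\in\{\theta,s\}. \tag{6.1}$$

**Global regularity.** The process $\xi=V(\|u_n\|_s^2)+G_2/G_1$ satisfies $d\xi\preceq G_1\xi\,dt$. By Lemma 3.2,

$$\mathbb P(\tau_n^N\le T\mid\mathcal F_0)\le\frac{e^{G_1T}\big(V(\|u_0\|_s^2)+G_2/G_1\big)}{V(N^2)}. \tag{6.2}$$

Hence (5.5) holds, and Lemma 5.3 shows that $u$ is global. Lemma 3.2 also gives $\mathbb E[\xi(t)\mid\mathcal F_0]\le e^{G_1t}\xi(0)$. Fatou's lemma and the inequality $e^y-1\le ye^y$ yield the bound in (1).

For continuous dependence, take $T>t$. Combine (6.2), the conditional form of (5.6), and Lemma 5.2 with $m=m'=\infty$ and $n\to\infty$. This gives

$$\mathbb P\big(\|u^j(t)-u(t)\|_\theta>\varepsilon\mid\mathcal F_0\big)\le\frac C{V(N^2)}+\frac{C_{N,T}}{\varepsilon^2}\|u_0^j-u_0\|_\theta^2,$$

with $C$ independent of $j$ and $N$. Let $j\to\infty$, then $N\to\infty$, then $\varepsilon\to0$. This proves (1).

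**Existence of an invariant measure.** If $\mathbf D_s\le0$, then (1) applies for all $G_1,G_2>0$. Letting both tend to zero gives the bound in (2). Moreover,

$$0\ge\mathbf D_s(0)=V'(0)\|\widetilde h(0)\|_s^2 .$$

Thus $\widetilde h(0)=0$, the zero process is a solution, and the Dirac mass at $0$ is invariant.

**Uniqueness of the invariant measure.** Under (3), put $y(t)=\int_0^t\Phi(u_n)\,dt'$ and $\xi=V(\|u_n\|_\theta^2)+G_3y$. By (6.1), $d\xi\preceq0$, so $\mathbb E[\xi(t)\mid\mathcal F_0]\le V(\|u_0\|_\theta^2)$. Since $\Phi(f)\le V(\|f\|_\theta^2)$, we have $y'+G_3y\le\xi$. Therefore

$$y(t)\le\int_0^te^{-G_3(t-t')}\xi(t')\,dt'.$$

Conditional expectation and Fatou's lemma give the estimate in (3).

As before, $\mathbf D_\theta(0)\le0$ makes the Dirac mass at $0$ invariant. If $\mu$ is any invariant probability measure, averaging the invariance identity over $[0,t]$ gives

$$\int(1\wedge\Phi)\,d\mu\le\int\Big(1\wedge\frac{V(\|f\|_\theta^2)}{G_3t}\Big)\mu(df)\longrightarrow0\qquad(t\to\infty).$$

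Since $\Phi$ vanishes only at $0$, the measure $\mu$ is concentrated there. ∎

**Remark 6.2.** In [KTW], the measure in (2) is obtained on $\mathbb T^d$ from a generalized Krylov–Bogoliubov criterion. That abstract criterion is not needed for this application, and we do not reprove it.

## Appendix A. Classical Results Used

**(A.1) Symbolic calculus** ([Tay1]; [RT] for the torus). Orders refer to the classes $S^a_{1,0}$ of matrix symbols and are upper bounds. An operator of order $a$ maps $H^{r+a}$ boundedly into $H^r$, and its adjoint has order $a$. The product of operators of orders $a$ and $a'$ has order $a+a'$. If their symbols commute pointwise, their commutator has order $a+a'-1$.

**(A.2) Kato–Ponce and Moser estimates** ([KP], [Tay2]). Let $r>\frac d2$. Then $H^r$ is an algebra, and

$$\|[\mathcal D^r,a]v\|_0\lesssim\|\nabla a\|_{L^\infty}\|v\|_{r-1}+\|a\|_r\|v\|_{L^\infty}.$$

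For smooth $G$, one has $\|G(f)-G(0)\|_r\le C(\|f\|_{L^\infty})\|f\|_r$ with $C(\cdot)$ nondecreasing. By the mean value formula and the algebra property, $f\mapsto G(f)-G(0)$ is Lipschitz on balls of $H^r$.

**(A.3) Lipschitz equations in a Hilbert space** (Picard iteration and localization; see [Me]). Let $b$ and $g$ be measurable coefficients on a separable Hilbert space, with $\|g(\cdot,0)\|^2\in L^1_{\rm loc}$. Suppose that, on each ball of radius $N$,

$$\|b(x)-b(y)\|^2+\|g(t,x)-g(t,y)\|^2\le k_N(t)\|x-y\|^2 .$$

Then, for any $\mathcal F_0$-measurable initial value, $dY=b(Y)\,dt+g(t,Y(t-))\,d\mathcal M$ has a unique càdlàg solution up to and including its exit time from each ball.
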